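\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\LP}{\Lambda^{(p)}}
\newcommand{\PP}{\mathcal P}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Pfaffian Matrix-Tree Theorem]{A Pigeonhole Proof of the Pfaffian Matrix-Tree Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pfaffian Matrix-Tree Theorem of Masbaum and Vaintrob expresses the signed
generating function of the spanning trees of a three-graph as a Pfaffian. We
prove it by a single short induction. A monomial on either side involves so few
edges that, by the pigeonhole principle, they leave a vertex isolated or include
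a pendant edge. In the first case both coefficients vanish, and in the second
the edge factors out of both. The basic properties of the sign of a tree, which
were previously established separately, come out as consequences.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kirchhoff's Matrix-Tree Theorem identifies a principal minor of the weighted
Laplacian of a graph with the generating function of its spanning trees. Masbaum
and Vaintrob~\cite{MV} found a counterpart for \emph{three-graphs} (or
$3$-graphs), in which every edge joins three vertices. The determinant becomes a
Pfaffian, and the trees acquire signs.

Let us recall their result. Take a $3$-graph $G$ on the vertices $1,\ldots,m$,
and give each edge $e$ a variable $y_e$ and a cyclic order $(ijk)$ of its
vertices. Build a skew-symmetric matrix $\Lambda$ by letting $e$ add $y_e$ to the
entries $(i,j)$, $(j,k)$, $(k,i)$, and $-y_e$ to the three transposed entries.
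If $\LP$ is what remains of $\Lambda$ when row and column $p$ are deleted, then
\begin{equation}\label{eq:intro}
(-1)^{p-1}\Pf(\LP)=\sum_T \eps(T)\prod_{e\in T}y_e~.
\end{equation}
Here $T$ runs over the spanning trees of $G$. The sign $\eps(T)$ is found by
multiplying the $3$-cycles of the edges of $T$: the product is an $m$-cycle
$(u_1\ldots u_m)$, and $\eps(T)$ is the sign of the arrangement
$u_1,\ldots,u_m$.

For example, let $m=5$, and let $G$ have the edges $(123)$, $(145)$, $(234)$,
with variables $a,b,c$. Then
$$
\Lambda=\begin{pmatrix}
0&a&-a&b&-b\\
-a&0&a+c&-c&0\\
a&-a-c&0&c&0\\
-b&c&-c&0&b\\
b&0&0&-b&0
\end{pmatrix}
$$
and $\Pf(\Lambda^{(5)})=ac-ac+b(a+c)=ab+bc$. The two surviving monomials are the
spanning trees, with cycles $(14523)$ and $(14235)$. The edges of the monomial
$ac$ leave the vertex $5$ isolated. Each of the two trees has a \emph{pendant}
edge, that is, an edge two of whose vertices lie on no other edge.

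The point of this paper is that nothing else can happen. If $m=2n+1$, both sides
of~\eqref{eq:intro} are homogeneous of degree $n$, and any $n$ or fewer triples
on $2n+1$ vertices, \emph{whether or not they form a tree}, leave a vertex
isolated or include a pendant edge. An isolated vertex makes both sides zero. A
pendant edge factors out of both sides, with the same sign. This
proves~\eqref{eq:intro} by induction.

\medskip

Several proofs of~\eqref{eq:intro} are known. The original one~\cite{MV} passes
to the complete $3$-graph and shows that the two sides obey the same
contraction-deletion relation, after the properties of $\eps(T)$ and the
independence of $p$ have been established. A second proof~\cite{MV2} goes through
link invariants. Hirschman and Reiner~\cite{HR} use a sign-reversing involution.
Abdesselam~\cite{Ab} uses Grassmann--Berezin integration and obtains a more
general theorem; this approach is summarized in~\cite{CMSS}. Burman, Ploskonosov
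and Trofimova~\cite{BPT1,BPT2} expand the Pfaffian into determinants of root
vectors, evaluate these up to sign, and then compare their signs with $\eps(T)$.

The last three approaches expand the Pfaffian over configurations of edges, show
that configurations containing cycles contribute nothing, and identify the signs
of those that remain. Our argument has no such expansion and never examines a
cycle of $G$. It uses no contraction, involution or exterior algebra, and no
preliminary invariance property of the signs. All that it needs about Pfaffians
is their definition and the identity $\Pf^2=\det$.

Two of its ingredients are borrowed. Following the sign of a \emph{tree} through
the removal of a pendant edge is a device already used in~\cite[Section~3]{MV}
and in~\cite[Section~2.2]{BPT1}; the latter is the closest predecessor of Step~3
below. Using the degree of a polynomial identity to force a leaf is the idea of a
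well-known proof of Cayley's tree formula (see {\em e.g.}~\cite{Lin}), and the
proof in~\cite{MV} also ends with a degree count, of a different kind. What we
add is Lemma~\ref{lem:pendant}, together with the observation that it lets the
removal of pendant edges prove the whole theorem.

\medskip

Section~\ref{sec:graphs} contains the definitions concerning $3$-graphs and the
counting lemma, and Section~\ref{sec:pf} those concerning Pfaffians. The theorem
is proved in Section~\ref{sec:main}. In Section~\ref{sec:prop} we read off from
it that neither side depends on the auxiliary choices.

\section{Three-graphs}\label{sec:graphs}

\subsection{Basic definitions}

A \emph{$3$-graph} $G$ consists of a finite non-empty set $V$ of vertices and a
finite set $E$ of edges, with three distinct vertices assigned to each edge.
Different edges may have the same vertices. The \emph{degree} of a vertex is the
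number of edges containing it, and a vertex of degree $0$ is \emph{isolated}.

\begin{lemma}\label{lem:pendant}
Let $G$ have $2n+1$ vertices, none of them isolated, and at most $n$ edges. Then,
for any vertex $p$, some edge contains two vertices of degree $1$, both
different from $p$.
\end{lemma}

\begin{proof}
Let $d$ be the number of vertices of degree $1$. Adding up the degrees gives
$3n\geq d+2(2n+1-d)$, that is, $d\geq n+2$. So at least $n+1$ vertices other than
$p$ have degree $1$, and two of them lie on the same edge.
\end{proof}

\subsection{Trees}

A set of edges $T\subset E$ is a \emph{spanning tree} of $G$ if the bipartite
graph on $V\sqcup T$, in which every edge of $T$ is joined to its three vertices,
is a tree. This graph has $|V|+|T|$ nodes and $3|T|$ arcs, so a spanning tree
satisfies
\begin{equation}\label{eq:euler}
|V|=2|T|+1~.
\end{equation}

\subsection{The tree generating function}

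From now on, $V$ is totally ordered and has $m$ elements. For a word $u$ of
distinct vertices, we write $\sgn(u)$ for $(-1)$ raised to the number of
inversions of $u$. We also fix, arbitrarily, a total order on $E$ and an
\emph{orientation} of each edge $e$, meaning one of the two $3$-cycles $\s_e$ on
its vertices. Permutations are composed from right to left.

For a spanning tree $T$, let $\s(T)$ be the product of the $\s_e$, $e\in T$,
written in the chosen order. If $\s(T)$ is an $m$-cycle $(u_1\ldots u_m)$, put
$$
\eps(T)=\sgn(u_1\ldots u_m)~.
$$
The starting point of the cycle is immaterial, because $m$ is odd
by~\eqref{eq:euler}. If $\s(T)$ is not an $m$-cycle, put $\eps(T)=0$; we will see
that this case does not occur.

\begin{definition}
The \emph{tree generating function} of $G$ is
$$
P(G)=\sum_T\eps(T)\prod_{e\in T}y_e\ \in\ \mathbb Z[y_e: e\in E]~,
$$
where $T$ runs over the spanning trees of $G$.
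\end{definition}

This is the polynomial denoted by $P(G,\mathfrak o_{can})$ in~\cite{MV}, written
in the variables of the chosen edge orientations. We do not assume that it is
independent of our choices.

\section{Pfaffians}\label{sec:pf}

Let $A=(A_{ab})$ be a skew-symmetric matrix indexed by a totally ordered set of
size $2n$. Its \emph{Pfaffian} is
$$
\Pf(A)=\sum \sgn(a_1b_1\ldots a_nb_n)\,A_{a_1b_1}\cdots A_{a_nb_n}~,
$$
with one term for each partition of the index set into pairs
$\{a_1,b_1\},\ldots,\{a_n,b_n\}$. A term depends neither on the order of the
pairs nor on the order within a pair. The empty matrix has Pfaffian $1$, and a
matrix of odd size has Pfaffian $0$. The one result that we quote is Cayley's
identity (see~\cite{Ca} or~\cite{Kn})
\begin{equation}\label{eq:cayley}
\Pf(A)^2=\det A~.
\end{equation}

Let $\Lambda=\Lambda(G)=(\lambda_{ab})_{a,b\in V}$ be the matrix described in the
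introduction:
$$
\lambda_{ab}=\sum_{e:\ \s_e(a)=b}y_e\ -\sum_{e:\ \s_e(b)=a}y_e\quad (a\neq b),
\qquad \lambda_{aa}=0~.
$$
An edge through $a$ contributes $y_e$ and $-y_e$ to row $a$, so every row sum of
$\Lambda$ is zero.

\begin{definition}
The \emph{Pfaffian-tree polynomial} of $G$ at a vertex $p$ is
\begin{equation}\label{eq:PP}
\PP_p(G)=\sum \sgn(p\,a_1b_1\ldots a_nb_n)\,
\lambda_{a_1b_1}\cdots\lambda_{a_nb_n}~,
\end{equation}
summed over the partitions of $V\setminus\{p\}$ into pairs.
\end{definition}

Thus $\PP_p(G)=\pm\Pf(\LP)$. When $V=\{1,\ldots,m\}$, the initial letter $p$
takes part in $p-1$ inversions, and $\PP_p(G)=(-1)^{p-1}\Pf(\LP)$ is the
left-hand side of~\eqref{eq:intro}.

\section{The Pfaffian Matrix-Tree Theorem}\label{sec:main}

\begin{theorem}[Masbaum and Vaintrob]\label{thm:main}
Let $G$ be a $3$-graph with $m$ vertices. Then $\s(T)$ is an $m$-cycle for every
spanning tree $T$, and for every vertex $p$ we have
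$$
\PP_p(G)=P(G)~.
$$
\end{theorem}

\begin{proof}
If $m$ is even, there are no spanning trees and both sides are $0$. We let
$m=2n+1$ and use induction on $n$. For $n=0$ the only spanning tree is the empty
set, and both sides are $1$. Suppose that $n\geq1$.

\medskip
\noindent\emph{Step 1: we may assume that $G$ has at most $n$ edges.}
Both sides are homogeneous of degree $n$, and on both sides setting $y_e=0$
amounts to deleting the edge $e$. To compare the coefficients of a given monomial
of degree $n$, we may therefore delete all the edges that do not occur in it.
Likewise, the assertion about $\s(T)$ involves only the $n$ edges of $T$.

\medskip
\noindent\emph{Step 2: $G$ has an isolated vertex $q$.}
Then there are no spanning trees, and row and column $q$ of $\Lambda$ are zero.
If $q\neq p$, the matrix $\LP$ has a zero row. If $q=p$, its row sums are all
zero. Either way $\det\LP=0$, so $\PP_p(G)=0=P(G)$ by~\eqref{eq:cayley}.

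\medskip
\noindent\emph{Step 3: $G$ has no isolated vertex.}
By Lemma~\ref{lem:pendant}, there is an edge $e$ with two vertices $j,k\neq p$
that lie on no other edge. Name them so that $\s_e=(ijk)$. Remove $e$, $j$ and
$k$ from $G$ to obtain a $3$-graph $G'$ on $V'=V\setminus\{j,k\}$. If a word $u$
lists $V'$, the number of inversions of $u\,j\,k$ involving $j$ or $k$ does not
depend on $u$. Hence there is a sign $\delta$ such that
\begin{equation}\label{eq:delta}
\sgn(u\,j\,k)=\delta\,\sgn(u)\quad\text{for all such } u~.
\end{equation}

In a non-zero term of~\eqref{eq:PP}, the vertex $j$ is paired with $k$ or $i$,
and $k$ is paired with $j$ or $i$. They cannot both be paired with $i$, so they
are paired with each other. Write this pair last. Since $\lambda_{jk}=y_e$, and
the entries of $\Lambda(G)$ indexed by $V'$ are those of $\Lambda(G')$, we obtain
\begin{equation}\label{eq:left}
\PP_p(G)=\delta\,y_e\,\PP_p(G')~.
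\end{equation}

A spanning tree of $G$ must use $e$ in order to reach $j$, and $e$ meets $V'$ in
the single vertex $i$. So the spanning trees of $G$ are the sets
$T=T'\cup\{e\}$, where $T'$ is a spanning tree of $G'$. Write
$\s(T)=\alpha\,\s_e\,\beta$ and $\s(T')=\alpha\beta$, where $\alpha$ and $\beta$
come from the edges before and after $e$. As $\beta$ fixes $j$ and $k$,
$$
\s(T)=\alpha\beta\cdot\beta^{-1}(ijk)\beta=\s(T')\,(hjk)~,
\qquad h=\beta^{-1}(i)\in V'~.
$$
By induction, $\s(T')$ is a cycle $(u)$ through all of $V'$, and we may choose
the word $u$ to end with $h$. Then $\s(T)=(u\,j\,k)$. This is an $m$-cycle, and
$\eps(T)=\delta\,\eps(T')$ by~\eqref{eq:delta}. Therefore
\begin{equation}\label{eq:right}
P(G)=\delta\,y_e\,P(G')~.
\end{equation}
The right-hand sides of~\eqref{eq:left} and~\eqref{eq:right} are equal by
induction.
\end{proof}

\section{Properties of the Pfaffian-tree polynomial}\label{sec:prop}

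The vertex $p$, the order of the edges and their orientations were all arbitrary
in Theorem~\ref{thm:main}. This gives the invariance statements which,
in~\cite{MV}, precede the theorem.

\begin{corollary}\label{cor:inv}
{\rm (i)} The polynomial $\PP_p(G)$ is the same for all vertices $p$.

{\rm (ii)} The sign $\eps(T)$ of a spanning tree does not depend on the order of
the edges, and it changes when the orientation of one edge of $T$ is reversed.
\end{corollary}

\begin{proof}
Part (i) holds because $P(G)$ does not involve $p$. For (ii), take $G$ to have
edge set $T$, so that $\PP_p(G)=\eps(T)\prod_{e\in T}y_e$. The matrix
$\Lambda(G)$ does not involve the order of the edges, and reversing $e$ has the
same effect on it as substituting $-y_e$ for $y_e$.
\end{proof}

With the convention of~\cite{MV} that reversing an edge negates its variable,
each monomial $\eps(T)\prod_{e\in T}y_e$ is thus independent of the order and the
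orientations of the edges. So $P(G,\mathfrak o_{can})$ is well defined, and
Theorem~\ref{thm:main} is the theorem of~\cite[Section~5]{MV} in its full
generality, multiple edges included.

\end{document}
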